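\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dSp}{\mathsf{dSpaces}}
\newcommand{\GSp}{\Gamma\text{-}\mathsf{spaces}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Mod}{\mathrm{Mod}}
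\newcommand{\ul}{\underline}

\begin{document}

\title{Dendroidal spaces and $\Gamma$-spaces over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boavida de Brito and Moerdijk identified covariant fibrations of dendroidal spaces over a point with special $\Gamma$-spaces. We characterise the dendroidal spaces which can replace the point, both in this theorem and in its stable form, and we find the exact range of truncations in which the comparison holds. As an application, we compute the operad obtained from the surface operad by inverting the handle.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

This paper has two aims. The main one is to find every base over which dendroidal spaces can be traded for special $\Gamma$-spaces. The other is to settle the same question for connective spectra.

\medskip
Segal's $\Gamma$-spaces \cite{Segal} model $E_\infty$-spaces when they are special, and connective spectra when they are very special. Dendroidal spaces are presheaves on the category $\Om$ of trees, and model $\infty$-operads \cite{CM}. The two are linked by the functor $\lambda:\Om\to\Gamma$ which takes a tree to its leaves. The main theorem of Boavida de Brito and Moerdijk \cite[Theorem 1.1]{BM} says that $\lambda$ gives a Quillen equivalence between covariant fibrations \emph{over a point} and special $\Gamma$-spaces. It localises to an equivalence between the stable model structure of \cite{BN1} and connective spectra. Walde \cite{Walde} later showed that $\lambda$ is a localisation of $\infty$-categories. Over other bases, covariant fibrations are known to model algebras \cite{BM,HM}, and Burkin \cite{Burkin} extended Walde's theorem by replacing $\Gamma$ with the twisted arrow category of an operad. Here we keep $\Gamma$, and ask over which bases the equivalence survives.

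Let $B$ be a dendroidal space. Write $\cM B$ and $\cK B$ for the special and the very special replacement of the derived Kan extension $\lambda_!B$. The spectrum $\cK B$ is the $K$-theory of \cite{Nikolaus}, and its homology is the dendroidal homology of \cite{BN2}. Call a covariant fibration over $B$ \emph{locally constant} if the unary operations of $B$ act on its fibres by equivalences. This is automatic over a point, and it holds for every covariant fibration which comes from $\Gamma$-spaces. Localising accordingly, we obtain a Quillen pair
\begin{equation}\label{eq:pair}
\lambda_!:(\dSp/B)_{lc}\rightleftarrows \GSp_{special}/\cM B:G,\qquad G(M)=B\times_{\lambda^*\cM B}\lambda^*M .
\end{equation}
For $B=*$ it is the pair of \cite{BM}. A point $x\in\cM B(\ul n)$ is a map to $\cM B$ from the representable $\Gamma$-space $\Gamma^n$, and we write $B_x$ for the homotopy pullback $B\times_{\lambda^*\cM B}\lambda^*\Gamma^n$. Our main theorem makes no assumption on $B$, not even a Segal condition.

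\begin{thm}\label{thm:main}
The pair \eqref{eq:pair} is a Quillen equivalence if and only if
\begin{enumerate}
\item[(i)] the derived functor of $G$ restricts to an equivalence between the objects with $1$-truncated fibres, and
\item[(ii)] $H_i(\cK B_x;\ZZ)=0$ for all $i>0$, all $n\geq0$ and all $x\in\cM B(\ul n)$.
\end{enumerate}
In that case $\lambda^*\cM B$ is the $\infty$-operad obtained by inverting the unary operations of $B$.
\end{thm}

Thus the problem splits into a question about groupoids and a homology computation. Neither condition can be dropped, and (i) cannot be detected by homology (Examples \ref{ex:discs} and \ref{ex:acyclic}). Theorem \ref{thm:range} gives the corresponding criterion for $k$-truncated fibres. The proof uses the case $B=*$ as an input. Its main step is a Hurewicz theorem, in the spirit of the obstruction theories for categories and operads in \cite{HNP,Hoang}. Other criteria for recognising localisations of operads, based on the Rezk nerve, are given in \cite{ACP}.

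The stable problem has a more geometric answer. A covariant fibration is a \emph{Kan fibration} if every operation acts by an equivalence in each variable separately. It is \emph{surjective} if its fibres are non-empty. A \emph{covering} is a surjective Kan fibration with discrete fibres. We write $|X|$ for the homotopy colimit of a dendroidal space $X$ over $\Om^{\mathrm{op}}$; this is the homotopy type studied in \cite{ACM}.

\begin{thm}\label{thm:stable}
For a dendroidal space $B$ and $0\le k\le\infty$, the following are equivalent.
\begin{enumerate}
\item[(a)] The functor $E\mapsto B\times_{\lambda^*\cK B}\lambda^*E$ is an equivalence from the maps of spectra $E\to\cK B$ with connective $k$-truncated fibre to the surjective Kan fibrations over $B$ with $k$-truncated fibres.
\item[(b)] The space $|X|$ is $(k+1)$-connected for every covering $X\to B$.
\end{enumerate}
\end{thm}

The tool behind this theorem is a \emph{translation lemma}, which solves certain dendroidal extension problems in terms of ordinary local systems. The two theorems are related as follows.

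\begin{cor}\label{cor:constants}
Suppose that every colour of $B$ is the output of a nullary operation. Then $\lambda$ induces a Quillen equivalence between Kan fibrations over $B$ and very special $\Gamma$-spaces over $\cK B$ if and only if $|X|$ is contractible for every covering $X\to B$. The pair \eqref{eq:pair} is a Quillen equivalence if and only if this condition and \textup{(i)} both hold.
\end{cor}

Bases of this kind can be very far from a point. Let $O$ be the surface operad \cite{Tillmann2,Wahl}, with $O(n)\simeq\coprod_g B\Mod_{g,n+1}$. Here $\Mod_{g,r}$ is the mapping class group of the surface of genus $g$ with $r$ boundary circles. Let $s\in O(1)$ be the handle, that is, the surface of genus one.

\begin{thm}\label{thm:surface}
The pair \eqref{eq:pair} is a Quillen equivalence for the nerve of $O$. Thus $O$-algebras on which $s$ acts by an equivalence are equivalent to $E_\infty$-spaces over a connected delooping of $\ZZ\times B\Mod_\infty^+$. In every arity, the space of operations of $O[s^{-1}]$ is equivalent to $\ZZ\times B\Mod_\infty^+$.
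\end{thm}

Tillmann \cite{Tillmann2} proved that the group completion of an $O$-algebra is an infinite loop space, and this was extended to operads with homological stability in \cite{BBPTY1}. Theorem \ref{thm:surface} involves no group completion, and homological stability alone does not imply such a statement (Example \ref{ex:acyclic}). The localisation $O[s^{-1}]$ is the motivating example of \cite{BBPTY2}. The idea of using an invertible handle to reach the stable mapping class group also underlies \cite{Teleman}.

\medskip
The paper is organised as follows. Section \ref{sec:review} fixes terminology and lists the results we quote. Section \ref{sec:translation} contains the translation lemma. We prove Theorem \ref{thm:main} in Section \ref{sec:special}, and Theorem \ref{thm:stable} and Corollary \ref{cor:constants} in Section \ref{sec:coverings}. Section \ref{sec:examples} treats the surface operad and the other examples. It needs a version of the group completion argument of \cite{Tillmann2,BBPTY1}, which depends only on Section \ref{sec:review} and is given in an Appendix.

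\section{Review of dendroidal spaces and $\Gamma$-spaces}\label{sec:review}

We work in the $\infty$-categories presented by the projective model structures, so limits, colimits, fibres and mapping spaces are always derived. Connected spaces are non-empty, $\infty$-connected means contractible, and every space is $\infty$-truncated. Homology is integral unless coefficients are shown.

\subsection{Trees and leaves}
We identify a tree $T$ with the presheaf it represents. We write $E(T)$ and $V(T)$ for its edges and vertices, and $Sc[T]$ for its Segal core, the union of its edges and corollas. As usual $\eta$ is the single edge and $C_n$ is the $n$-corolla. A map of trees is \emph{boundary preserving} if it preserves the root and restricts to a bijection on leaves. Such maps are inverted by $\lambda$. Every map of trees factors uniquely as a boundary preserving map followed by the inclusion of a subtree.

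The points of $B_\eta$ and $B_{C_n}$ are the \emph{colours} and the \emph{operations} of $B$. If $P$ is Segal, then $P(c_1,\dots,c_n;c)$ denotes its space of operations with the given inputs and output. A map $X\to B$ is the same as a presheaf $t\mapsto X_t$ on the $\infty$-category of elements $\Om/B$. A local system on $|B|$ is such a presheaf which inverts all morphisms. If $|B|$ is connected, then any two colours are joined by a chain of operations of positive arity.

A $\Gamma$-space is a covariant functor on the category $\FF$ of finite sets and partial maps. It is \emph{reduced} if its value on $\varnothing$ is contractible. We put $\Gamma^n=\FF(\ul n,-)$, and write $HA$ for the $\Gamma$-set $S\mapsto A^S$ of a commutative monoid $A$. Very special $\Gamma$-spaces are identified with connective spectra. The functors $\cM$ and $\cK$ are left adjoint to the restrictions of $\lambda^*$ to special and to very special $\Gamma$-spaces. They take a tree to the free object on its leaves, so $\pi_0\cM B$ and $\pi_0\cK B$ are generated by the colours of $B$. For special $M$, the dendroidal space $\lambda^*M$ is complete Segal. Its operations from $m_1,\dots,m_n$ to $m$ are the paths from $\sum m_i$ to $m$ in $M(\ul 1)$.

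Put $J=\lambda^*\Gamma^1$, with its base point $0:*\to J$. The power $J^n=\lambda^*\Gamma^n$ is the nerve of an operad. Its colours are the subsets of $\ul n$, and it has one operation from each disjoint family of subsets to its union. These are the operads used by Elmendorf and Mandell \cite{EM} to construct $K$-theory.

\subsection{Fibrations}

\begin{defn}
A map $X\to B$ is a \emph{covariant fibration} if it is right orthogonal to the inclusions $\coprod_{\lambda(T)}\eta\to T$. It is \emph{locally constant} if it is also right orthogonal to the root $\eta\to C_1$. A covariant fibration is a \emph{Kan fibration} if it is right orthogonal to every inclusion of all edges but one into a corolla.
\end{defn}

In a covariant fibration, an operation of $B$ acts by a map $X_{b_1}\times\dots\times X_{b_n}\to X_b$. Fixing all variables but one gives a \emph{translation} $X_{b_i}\to X_b$, and the Kan condition says that all translations are equivalences. Each of the three classes is closed under pullback, composition and fibrewise truncation. A map between two fibrations over $B$ of the same class again lies in that class. Equivalences between covariant fibrations are detected on the fibres over colours, and sifted colimits are computed fibrewise. We write $\Cov(B)$ for the $\infty$-category of covariant fibrations over $B$.

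Each class is presented by a left Bousfield localisation of the projective model structure on $\dSp/B$. In \eqref{eq:pair} we take $B$ cofibrant and $\cM B$ fibrant, and likewise in the stable case. The Quillen pairs of the introduction are then Quillen equivalences exactly when the corresponding functors of $\infty$-categories are equivalences.

\begin{lem}\label{lem:binary}
Let $p$ be an operation of $B$ of arity at least $2$.
\begin{enumerate}
\item[(a)] In a surjective Kan fibration over $B$, each component of the fibre over the output of $p$ is an $H$-space, hence simple.
\item[(b)] Suppose $\pi_0\cM B=0$, and let $M\to\cM B$ be a map of special $\Gamma$-spaces. If the translations of $p$ in $G(M)$ are surjective on $\pi_0$, then $M$ is very special.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Fix all variables but two, to get a map $\mu:X_a\times X_b\to X_c$. Choose a point $(x,y)$ and identify both factors with $X_c$ by $\mu(-,y)$ and $\mu(x,-)$. Then $\mu$ becomes a multiplication with unit $\mu(x,y)$, and this unit can be placed in any component.

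(b) Each fibre of $G(M)$ over a colour surjects onto $\pi_0M(\ul1)$, and $p$ covers the addition of this monoid. So addition of any fixed element is surjective.
\end{proof}

\subsection{Results that we quote}
\begin{enumerate}
\item[(F1)] The functor $\lambda^*$ identifies special $\Gamma$-spaces with $\Cov(*)$ \cite[Theorem 1.1]{BM}. Hence, for special $M$, it identifies special $\Gamma$-spaces over $M$ with $\Cov(\lambda^*M)$.
\item[(F2)] A weak equivalence $B\to B'$ of the complete Segal model structure induces an equivalence $\Cov(B')\to\Cov(B)$ \cite[Chapter 13]{HM}. Between Segal objects, these weak equivalences are the fully faithful and essentially surjective maps \cite{CM,BM}. For a $\Sigma$-free simplicial operad $O$, the $\infty$-category $\Cov(NO)$ is that of $O$-algebras \cite[Theorem 1.4]{BM}.
\item[(F3)] Let $P$ be Segal and let $\sigma:L\to P_\eta$ be a finite family of colours. By \cite[Theorem 1.3]{BM}, the fibre over $c$ of the free covariant fibration $\sigma/P$ on $\sigma$ is
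\[
\coprod_{r\ge0}\Big(\coprod_{l\in L^r}P(\sigma l_1,\dots,\sigma l_r;c)\Big)_{h\Sigma_r}.
\]
In particular it contains $P(\sigma;c)$ as a natural summand.
\item[(F4)] The functor $\lambda^*$ is fully faithful on all $\Gamma$-spaces, and its image consists of the presheaves which invert boundary preserving maps \cite{Walde}. Hence $\lambda_!\lambda^*Y\simeq Y$, so that $|\lambda^*Y|\simeq Y(\varnothing)$ and $\cK J^n\simeq\Sph^{\oplus n}$.
\end{enumerate}
By (F1), the objects $\lambda^*M$ with $M$ special are the operads underlying symmetric monoidal $\infty$-groupoids. So if $B$ is the nerve of an operad, then $\lambda^*\cM B$ underlies the classifying space of its symmetric monoidal envelope \cite[\S2.2.4]{HA}.

\section{Subtrees and the translation lemma}\label{sec:translation}

Call a map \emph{anodyne} if it is left orthogonal to all covariant fibrations. Anodyne maps are closed under pushout, composition and product with a space, and if $u$ and $vu$ are anodyne then so is $v$. The functor $\cK$ inverts them.

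\begin{lem}\label{lem:core}
Let $T$ be a tree, and let $Y\to T$ be a pullback of the image under $\lambda^*$ of a map of $\Gamma$-spaces. Then $Y|_{Sc[T]}\to Y$ is anodyne. Its source is obtained from $\coprod_{e\in E(T)}Y_e\times\eta$ by attaching, for each vertex $v$ with corolla $C_v$, the family $Y_v\times C_v$ along its edges.
\end{lem}
\begin{proof}
For a subtree $S$, let $\partial S$ be the union of its proper subtrees. Build $T$ by adjoining its subtrees one at a time, in order of increasing number of vertices. When $S$ is adjoined, the new maps $R\to T$ are those which factor through a boundary preserving map $R\to S$. The fibre of $Y$ over each of them is $Y_S$. So the effect on $Y$ is a pushout of $Y_S\times\partial S\to Y_S\times S$. The subtrees with at most one vertex give the second claim.

It remains to see that $\partial S\to S$ is anodyne if $S$ has at least two vertices. The inclusion of the leaves into $Sc[S]$ is a composite of pushouts of leaf inclusions of corollas. Hence $Sc[S]\to S$ is anodyne by cancellation. By induction on the number of vertices, the filtration above shows that $Sc[S]\to\partial S$ is anodyne. Cancelling once more gives the result.
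\end{proof}

Fix a Kan fibration $X\to B$. For a map $\varphi:W\to X$, regard $W\times J$ as lying over $B$ through $W$. Let $\ext(\varphi)$ be the space of maps $W\times J\to X$ over $B$ which extend $\varphi$ on $W\times0$.

\begin{lem}[Translation lemma]\label{lem:translation}
There is a local system $\cT$ on $|X|$ such that $\ext(\varphi)$ is, naturally in $\varphi$, the space of sections of $\cT$ over $|W|$. Its value at a colour lying over $b$ is $X_b$. Transport along an operation of $X$, from one input to the output, is the translation obtained by fixing the other inputs of that operation.
\end{lem}
\begin{proof}
The functor $\ext$ takes colimits over $X$ to limits. So it suffices to show that its restriction $\cT$ to $\Om/X$ inverts all morphisms, and to describe it. Since $\eta\times J=\eta\amalg\eta$, its value at a colour over $b$ is $X_b$.

Let $W=T$ be a tree. By Lemma \ref{lem:core} we may replace $T$ by $Sc[T]$. The same lemma builds $Sc[T]\times J$ from $Sc[T]\times0$ as follows. One adds a colour $e'$ for each edge $e$. Then, for each vertex $v$ with output $o$ and each input $e$ of $v$, one attaches a corolla along the edges of $v$, with $e$ and $o$ replaced by $e'$ and $o'$.

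Regard this corolla as a link between $e'$ and $o'$. The links form a connected graph without cycles on the new colours. So we can start from any one new colour and attach the corollas in turn, each along all of its edges but one. Since $X\to B$ is a Kan fibration, restriction from $\cT(T)$ to the value at any edge is an equivalence. By two out of three, $\cT$ inverts every morphism. Taking $T$ to be a corolla gives the description of transport.
\end{proof}

Let $L$ be a local system of connective spectra on $|Z|$. Define $Y_L\to Z$ to have fibre $L_t(\lambda T)$ over $t:T\to Z$. Its pullback to $T$ is $T\times\lambda^*L_t$, so it is a Kan fibration. It has a zero section. If $L$ is constant with value $F$, then $Y_L=Z\times\lambda^*F$.

\begin{cor}\label{cor:split}
\textup{(a)} For $Y_L\to Z$, the restriction of $\cT$ to the zero section is $\Omega^\infty L$.

\textup{(b)} For every dendroidal space $Z$ we have $\cK(Z\times J)\simeq\cK Z\oplus\Sigma^\infty_+|Z|$.
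\end{cor}
\begin{proof}
A point of $L_t(\ul1)$ is a map $\Gamma^1\to L_t$, and so extends the zero section over $T\times J$. This defines a map $\Omega^\infty L\to\cT$ which is an equivalence at colours, proving (a). For constant $L=F$, it shows that the maps $Z\times J\to\lambda^*F$ vanishing on $Z\times0$ form the space $\map(|Z|,\Omega^\infty F)$, naturally in $F$. So the split map $\cK Z\to\cK(Z\times J)$ has cofibre $\Sigma^\infty_+|Z|$.
\end{proof}

\section{Special $\Gamma$-spaces over a base}\label{sec:special}

The criterion of Theorem \ref{thm:main} is the case $k=\infty$ of the following statement.

\begin{thm}\label{thm:range}
Let $B$ be a dendroidal space and $1\le k\le\infty$. Put $M=\tau_{\le k+1}\cM B$, and $B_x=B\times_{\lambda^*M}J^n$ for $x\in M(\ul n)$. Then $G$ restricts to an equivalence between the objects with $k$-truncated fibres if and only if it does so for $1$-truncated fibres and
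\[
H_i(\cK B_x)=0\qquad\text{for $0<i\le k+1$ and all $n$ and $x$.}
\]
\end{thm}

The proof rests on two propositions. The first is a standard argument with free algebras; compare \cite[\S5]{BM} and \cite{SY}.

\begin{prop}\label{prop:morita}
Let $M$ be special, $P$ complete Segal, and $f:P\to Q=\lambda^*M$ a map. Let $0\le k\le\infty$. Then $f^*$ is an equivalence on covariant fibrations with $k$-truncated fibres if and only if $f$ is essentially surjective and induces equivalences on the $k$-truncations of all spaces of operations.
\end{prop}
\begin{proof}
The left adjoint of $f^*$ sends $\tau_{\le k}(\sigma/P)$ to $\tau_{\le k}(f\sigma/Q)$. By (F3), the unit is an equivalence on all these objects precisely when the condition on spaces of operations holds. The fibre functors are jointly conservative and preserve sifted colimits, so these objects generate under sifted colimits. Since $f^*$ preserves sifted colimits, the unit is then an equivalence on all objects.

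It remains to show that $f^*$ is conservative if and only if $f$ is essentially surjective. One direction is clear. For the other, let $m\in\pi_0M(\ul1)$. Let $\NN'=\NN\amalg\{1'\}$ be the commutative monoid with unit $0$ in which $1'$ is replaced by $1$ in every sum of two non-zero elements. Consider $\NN'\to\NN$ as a map of monoids over $\pi_0M(\ul1)$, by $1\mapsto m$, and pull it back to $M$. We obtain a map of covariant fibrations over $Q$ with discrete fibres, which fails to be bijective exactly over the component $m$. If $f^*$ is conservative, then $m$ lies in the image of $f$.
\end{proof}

For $g:P\to\lambda^*M$ with $P$ Segal, call the fibres of the induced maps on spaces of operations the \emph{operation fibres} of $g$. Put $P_x=P\times_{\lambda^*M}J^n$ for $x\in M(\ul n)$.

\begin{prop}[Hurewicz theorem]\label{prop:hurewicz}
Let $M$ be special, $P$ Segal and $g:P\to Q=\lambda^*M$ a map. Suppose that $P_\eta\to Q_\eta$ has simply connected fibres. Let $d\ge1$, and suppose that every operation fibre $\Phi$ is connected and has $\widetilde H_i(\Phi)=0$ for $i<d$. Then $H_i(\cK P_x)=0$ for $0<i\le d$ and all $x$. Moreover, $H_{d+1}(\cK P_x)=0$ for all $x$ if and only if $H_d(\Phi)=0$ for all $\Phi$.
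\end{prop}
\begin{proof}
Factor $g$ through the Segal dendroidal space
\[
Q'_T=Q_T\times_{Q_\eta^{E(T)}}P_\eta^{E(T)},
\]
and pull back along $x:J^n\to Q$ to obtain $W=P_x\to W'\to J^n$. The map $W'\to J^n$ is fully faithful and essentially surjective. Hence $\cK W'\simeq\Sph^{\oplus n}$, and
\begin{equation}\label{eq:rel}
H_i(\cK W)\cong H_{i+1}(\cK W',\cK W)\qquad(i>0).
\end{equation}

The map $W\to W'$ is an equivalence on colours. Its fibre over a tree $T\to W'$ is a product of operation fibres, one for each vertex. Let $\cH(T)$ be the $d$-th homology of this fibre. By the K\"unneth theorem, restriction to the vertices gives
\begin{equation}\label{eq:kunneth}
\cH(T)\cong\bigoplus_{v\in V(T)}\cH(v).
\end{equation}
The fibres of $W'\to J^n$ are simply connected, so the presheaf $\cH$ descends to $\Om/J^n$.

For an abelian group $\pi$, there is an exact sequence of dendroidal abelian groups
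\[
0\to\lambda^*H\pi\to\pi^E\xrightarrow{\ \delta\ }\pi^V\to0 .
\]
Here $\pi^E(T)=\pi^{E(T)}$ and $\pi^V(T)=\pi^{V(T)}$. Restriction in $\pi^V$ assigns to a vertex the sum over the vertices of its image subtree. At each vertex, $\delta$ subtracts the sum of the input values from the output value. The cohomology of $\Om/W$ with coefficients in $\lambda^*H\pi$ is $H^*(\cK W;\pi)$, by adjunction. With coefficients in $\pi^E$ it is $H^*(W_\eta;\pi)$, since $\pi^E$ is right Kan extended from $\eta$. The same holds for $W'$, and $W_\eta\simeq W'_\eta$. Therefore
\[
H^{j+1}(\cK W',\cK W;\pi)\cong H^j(\Om/W',\Om/W;\pi^V).
\]
The reduced homology of the fibres of $W\to W'$ begins with $\cH$ in degree $d$. So the right-hand side vanishes for $j\le d$, and equals $\Hom(\cH,\pi^V)$ for $j=d+1$. By \eqref{eq:rel} and universal coefficients, this proves the first claim and gives
\[
\Hom(H_{d+1}(\cK P_x),\pi)\cong\Hom_{\Om/J^n}(\cH,\pi^V).
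\]
In particular $H_{d+1}(\cK P_x)=0$ if all $H_d(\Phi)$ vanish.

Conversely, let $\Phi$ be an operation fibre, lying over $x\in Q_{C_n}=M(\ul n)$. Let $c$ be the operation of $J^n$ with inputs $\{1\},\dots,\{n\}$, and take $\pi=\cH(c)\cong H_d(\Phi)$. It suffices to construct a map $\Theta:\cH\to\pi^V$ which is the identity at $c$.

A \emph{completion} of a tree $U$ over $J^n$ is a tree $U'$ over $J^n$ which contains $U$ as a subtree, and whose leaves are labelled bijectively by $\{1\},\dots,\{n\}$. It receives a unique boundary preserving map from $c$. Define
\[
\theta_U:\cH(U)\to\cH(U')\to\cH(c)=\pi,
\]
where the first map is extension by zero in \eqref{eq:kunneth}. There is a standard completion $\widehat U$. To form it, graft onto each leaf with label $S$ the corolla whose inputs are the singletons of $S$. Then graft the root, with label $S_0$ say, onto a corolla whose other inputs are the singletons outside $S_0$. For every completion $U'$, the identity of $U$ extends to a boundary preserving map $\widehat U\to U'$. This map sends the new vertices to subtrees having no vertex in $U$, so it is compatible with extension by zero. Hence $\theta_U$ does not depend on the completion. In particular $\theta_c$ is the identity.

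A completion of $U$ is also a completion of each of its vertices, so
\[
\theta_U(h)=\sum_{v\in V(U)}\theta_v(h|_v).
\]
A boundary preserving map $w\to U$ from a corolla extends to a map $\widehat w\to\widehat U$ which matches the new vertices, so $\theta_w(h|_w)=\theta_U(h)$. Together, these two identities say that $\Theta(h)=(\theta_v(h|_v))_{v}$ is natural in the tree.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:range} and \ref{thm:main}]
Push out the map $C_1\to\eta$ along one point in each component of $B_{C_1}$, and let $P$ be the complete Segal localisation of the result. This is the $\infty$-operad obtained by inverting the unary operations of $B$. By descent and (F2), pullback identifies $\Cov(P)$ with the locally constant fibrations over $B$. The map $B\to\lambda^*\cM B$ extends uniquely to $f:P\to\lambda^*\cM B$, and by (F1) the functor $G$ is $f^*$. Let $g:P\to\lambda^*M$ be the composite with the truncation.

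We claim that $\cK B_x\simeq\cK P_x$. The functor $Z\mapsto\cK(Z\times_{\lambda^*M}J^n)$ on dendroidal spaces over $\lambda^*M$ preserves colimits. It inverts Segal core inclusions, by Lemma \ref{lem:core}. It also inverts $K\to\eta$ for every weakly contractible simplicial set $K$, viewed as a dendroidal set. Indeed, the pullback of this map is its product with a space, and $\cK K=\Sigma^\infty_+K$. Taking for $K$ the $1$-simplex and the nerve of the free isomorphism, we obtain all the maps from which $B\to P$ is built. This proves the claim.

Both sides of Theorem \ref{thm:range} imply that $G$ is an equivalence for $1$-truncated fibres, so assume this. By Proposition \ref{prop:morita}, $g$ is essentially surjective, and bijective on $\pi_0$ and $\pi_1$ of the spaces of operations. Hence its operation fibres are connected, with abelian fundamental groups. Also all unary operations of $P$ are invertible. By completeness, $P_\eta\to M(\ul1)$ is then bijective on $\pi_0$, $\pi_1$ and $\pi_2$, and so has simply connected fibres.

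The spaces of operations of $\lambda^*M$ are the $k$-truncations of those of $\lambda^*\cM B$. So, by Proposition \ref{prop:morita}, $G$ is an equivalence for $k$-truncated fibres if and only if the operation fibres of $g$ are $k$-connected. As their fundamental groups are abelian, this means that their reduced homology vanishes up to degree $k$. By Proposition \ref{prop:hurewicz} and induction on $d$, this is equivalent to the vanishing of all $H_i(\cK B_x)$ with $0<i\le k+1$. When this holds for $k=\infty$, the map $f$ is fully faithful and essentially surjective, hence an equivalence.
\end{proof}

\begin{rem}
Condition (i) can be stated without mentioning $\cM B$. It holds if and only if replacing the spaces of operations of $P$ by their fundamental groupoids gives a symmetric monoidal $2$-groupoid. Indeed, such a $2$-groupoid has the universal property of $\tau_{\le2}\cM B$, and Proposition \ref{prop:morita} applies.
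\end{rem}

\section{Coverings and connective spectra}\label{sec:coverings}

We turn to Theorem \ref{thm:stable}. We first spread the hypothesis on coverings to all surjective Kan fibrations. We then treat fibrations with a section, and finally remove the section by descent. The first lemma uses the generators $t^{\otimes n}$ of \cite{Pirashvili}.

\begin{lem}\label{lem:modules}
Let $1\le m\le\infty$, and suppose that $|Z\times\lambda^*H\ZZ^n|$ is $m$-connected for all $n\ge0$. Then $H_i(\Om/Z;\lambda^*D)=0$ for $i\le m$ and every functor $D$ from $\FF$ to abelian groups with $D(\varnothing)=0$. In particular $\widetilde H_i|Z\times J^n|=0$ for $i\le m$, and $Z$ has an operation of arity at least $2$.
\end{lem}
\begin{proof}
For a reduced $\Gamma$-set $Y$ we have $\ZZ[Y]=\ZZ\oplus\widetilde\ZZ[Y]$, and so
\[
H_*|Z\times\lambda^*Y|=H_*|Z|\oplus H_*(\Om/Z;\lambda^*\widetilde\ZZ[Y]).
\]
Thus the first claim holds for $D_n=\widetilde\ZZ[H\ZZ^n]$. Let $t=\widetilde\ZZ[\Gamma^1]$, so that $H\ZZ^n=t^{\times n}$. For $n\ge1$, the rule $[a_1,\dots,a_n]\mapsto a_1\otimes\dots\otimes a_n$ defines a surjection $D_n\to t^{\otimes n}$. Since $\ZZ[\Gamma^n]=(\ZZ\oplus t)^{\otimes n}$, the Yoneda lemma shows that every $D$ with $D(\varnothing)=0$ is a quotient of a sum of positive tensor powers of $t$. Hence $D$ has a resolution by sums of the $D_n$, and the first claim follows by dimension shifting.

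Taking $Y=\Gamma^n$ gives the second claim. If $Z$ had no operation of arity at least $2$, then $Z\times0$ would be a proper summand of $Z\times J$, and $|Z\times J|$ would be disconnected.
\end{proof}

\begin{prop}\label{prop:connected}
Let $1\le m\le\infty$, and suppose that $|X|$ is $m$-connected for every covering $X\to B$. Then for every surjective Kan fibration $X\to B$, the fibres have simple components and $|X|$ is $m$-connected.
\end{prop}
\begin{proof}
Lemma \ref{lem:modules} applies to $B$. As $|B|$ is connected, translations show that the fibres of $X$ over all colours are equivalent. Their components are simple by Lemma \ref{lem:binary}(a).

The map from $X$ to its fibrewise $j$-truncation has $j$-connected fibres, so it induces isomorphisms on $\pi_i|-|$ for $i\le j$. We may therefore assume that $X$ has $j$-truncated fibres, and argue by induction on $j$. The case $j=0$ is the hypothesis. Let $j\ge1$, and let $Z$ be the fibrewise $(j-1)$-truncation of $X$. By induction, Lemma \ref{lem:modules} applies to $Z$.

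The map $X\to Z$ is a Kan fibration whose fibres are Eilenberg--Mac~Lane spaces of abelian groups in degree $j$. These groups form a covering $Y\to Z$ on which the operations act additively. Since $|Z|$ is simply connected, the local system of Lemma \ref{lem:translation} is constant along the zero section of $Y$. So we can identify the fibres of $Y$ over all colours with a single group $\pi$, in such a way that translations by zeros are identities. By additivity every operation then acts as the sum, that is, $Y\cong Z\times\lambda^*H\pi$. We obtain a spectral sequence
\[
H_p(\Om/Z;\lambda^*D^q)\Longrightarrow H_{p+q}|X|,\qquad D^q(S)=H_q(K(\pi^S,j)).
\]
For $q>0$ we have $D^q(\varnothing)=0$. Lemma \ref{lem:modules} gives $\widetilde H_i|X|=0$ for $i\le m$.

It remains to show that every local system of sets $\cA$ on $|X|$ is constant. Call $u:T\to Z$ \emph{good} if $\cA$ is constant on the connected space $X_u$. For each edge $e$ of $T$, the restriction of $\cA$ to $X_u$ is pulled back from $X_e$. So $u$ is good if one of its edges is. If $u$ is a corolla of positive arity, then every $X_u\to X_e$ is surjective on $\pi_1$, so the edges of a good $u$ are good. A corolla of arity at least $2$ is always good, because $\cA$ is pulled back along two different projections of a product. Such a corolla exists and $|Z|$ is connected, so every $u$ is good. Hence $\cA$ descends to $|Z|$, where it is constant.
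\end{proof}

For a map $Y\to Z$, let $\cK(Y/Z)$ be the fibre of $\cK Y\to\cK Z$ in spectra. It is connective if $Y\to Z$ is surjective on components of colours.

\begin{prop}\label{prop:pointed}
Assume condition \textup{(b)} of Theorem \ref{thm:stable}. Let $Z\to B$ be a surjective Kan fibration, and let $Y\to Z$ be a Kan fibration with $k$-truncated fibres and a section. Then $Y\simeq Z\times\lambda^*F$ under and over $Z$, for a $k$-truncated connective spectrum $F$. The projection to $\lambda^*F$ induces an equivalence $\tau_{\le k}\cK(Y/Z)\to F$.
\end{prop}
\begin{proof}
Surjective Kan fibrations over $Z$ are also such over $B$. By Proposition \ref{prop:connected}, applied to $B$ and then to $Z$, the space $|Y|$ is $(k+1)$-connected and the fibres of $Y\to Z$ have simple components. Moreover Lemma \ref{lem:modules} applies to $Z$ with $m=k+1$.

Write $\map_*$ for maps under and over $Z$. Define a reduced $\Gamma$-space by
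\[
F_Y(\ul n)=\map_*(Z\times J^n,Y).
\]
Then $Y\mapsto F_Y$ is right adjoint to the functor $Z\times\lambda^*(-)$ on reduced $\Gamma$-spaces. Fix a colour $z$. We claim that evaluation at the colours $(z,\{i\})$ is an equivalence $F_Y(\ul n)\to Y_z^n$.

This is clear for $n=0$. The fibre of $F_Y(\ul{n+1})\to F_Y(\ul n)$ over $\varphi$ is $\ext(\varphi)$. The local system $\cT$ has $k$-truncated values and $|Y|$ is $(k+1)$-connected, so $\cT$ is constant. By Lemma \ref{lem:translation},
\[
\ext(\varphi)\simeq\map(|Z\times J^n|,Y_z).
\]
The source of these maps has no reduced homology in degrees $\le k+1$, and the target is $k$-truncated with simple components. Induction along the Postnikov tower of $Y_z$ shows that evaluation at a point is an equivalence. In terms of $\ext(\varphi)$ this is evaluation at $(z,\{n+1\})$, and the claim follows.

So $F=F_Y$ is special. The counit $Z\times\lambda^*F\to Y$ is a map of covariant fibrations and an equivalence over each colour, hence an equivalence. An operation of $Z$ of arity at least $2$ acts as the sum in $F$, and its translations are equivalences. Thus $F$ is very special.

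Finally, let $E$ be a $k$-truncated connective spectrum. The claim, applied to $Z\times\lambda^*E$, shows that the unit $E\to F_{Z\times\lambda^*E}$ is an equivalence. Since $\cK(Y/Z)$ is the cofibre of the section $\cK Z\to\cK Y$, we get
\[
\map(\cK(Y/Z),E)\simeq\map_*(Z\times\lambda^*F,Z\times\lambda^*E)\simeq\map(F,E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Assume (b). Then $B$ has a colour, so the functor in (a) is conservative. Its left adjoint sends $X$ to the fibrewise $k$-truncation of $\cK X\to\cK B$. We must show that the unit is an equivalence.

For a surjective Kan fibration $Y\to Z$ and a colour $z$, let $u_z$ be the natural map from $Y_z$ to the $k$-truncation of the fibre of $\Omega^\infty\cK Y\to\Omega^\infty\cK Z$ over $z$. Its target is a torsor under $\Omega^\infty\tau_{\le k}\cK(Y/Z)$. Let $Y'\to Z'$ be a pullback of $Y\to Z$, and let $z'$ be a colour over $z$. By naturality, if two of the maps
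\begin{equation}\label{eq:three}
u_{z'},\qquad u_z,\qquad \tau_{\le k}\cK(Y'/Z')\to\tau_{\le k}\cK(Y/Z)
\end{equation}
are equivalences, then so is the third.

Let $X\to B$ be a surjective Kan fibration with $k$-truncated fibres. It is surjective on components at every tree, so its \v Cech nerve $Z_\bullet$ has colimit $B$. Put $Y_n=X\times_BZ_n$. As $\cK$ preserves colimits, $\cK(X/B)$ is the colimit of the simplicial connective spectrum $\cK(Y_\bullet/Z_\bullet)$. Each $Y_n\to Z_n$ has a section, so its maps $u_z$ are equivalences by Proposition \ref{prop:pointed}. By \eqref{eq:three}, all structure maps of $\tau_{\le k}\cK(Y_\bullet/Z_\bullet)$ are equivalences. Hence $\tau_{\le k}\cK(Y_0/Z_0)\simeq\tau_{\le k}\cK(X/B)$. By \eqref{eq:three} again, $u_b$ is an equivalence for each colour $b$ of $B$. This proves (a).

Now assume (a). Then $B$ is non-empty, since there is only one fibration over the empty object. Let $X\to B$ be a covering, and let $L$ be a local system of $k$-truncated connective spectra on $|X|$. By (a), the retraction $X\to Y_L\to X$ comes from a retraction of spectra over $\cK B$, which has the form $E\to E\oplus F\to E$. So $Y_L\simeq X\times\lambda^*F$ under and over $X$. By Corollary \ref{cor:split}(a), the local system $\Omega^\infty L$ is constant.

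This forces $|X|$ to be connected. Choose a base point, and let $L_y$ be the $k$-truncation of the integral chains on the space of paths from the base point to $y$. The monodromy of the constant path is the Hurewicz map
\[
\Omega|X|\to\Omega^\infty\tau_{\le k}(H\ZZ\wedge\Omega|X|_+),
\]
which must therefore be homotopic to a constant. If $\Omega|X|$ had a first non-trivial homotopy set or group in a degree $\le k$, this map would be injective on it. Hence $|X|$ is $(k+1)$-connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:constants}]
Under the hypothesis, every covariant fibration over $B$ is surjective and $\pi_0\cM B=0$. So $\cM B=\cK B$, and every map from a connective spectrum to $\cK B$ has connective fibre. The first claim is thus the case $k=\infty$ of Theorem \ref{thm:stable}.

Suppose that \eqref{eq:pair} is a Quillen equivalence. Then $B$ has an operation of arity at least $2$. Otherwise $B$, and with it $P\simeq\lambda^*\cM B$, would map to the suboperad of the commutative operad consisting of the operations of arity $\le1$. By Lemma \ref{lem:binary}(b), $G(M)$ is a Kan fibration if and only if $M$ is very special. So the stable equivalence holds, and coverings are contractible.

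Conversely, suppose that coverings are contractible, and put $Z=G(0)$. The counit of the stable equivalence gives $\cK Z=0$. As $\cM B(\ul n)$ is connected, $B_x\simeq Z\times J^n$ for every $x$. The spaces $|Z\times J^n|$ are acyclic by Proposition \ref{prop:connected} and Lemma \ref{lem:modules}. Corollary \ref{cor:split}(b) now gives $\cK B_x\simeq\Sph^{\oplus n}$, so condition (ii) holds and Theorem \ref{thm:main} applies.
\end{proof}

\section{The surface operad and other examples}\label{sec:examples}

We need three classical facts about mapping class groups. For $g\ge3$ the group $\Mod_{g,r}$ is perfect. For $g\ge2$ it is generated by the Dehn twists along non-separating curves, and these are all conjugate \cite[Chapters 3--5]{FM}. Finally, gluing surfaces to all boundary circles but one induces isomorphisms on homology in a range which tends to infinity with $g$ \cite{Harer}.

\begin{proof}[Proof of Theorem \ref{thm:surface}]
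Let $B=NO$, and let $f:P\to Q=\lambda^*\cM B$ be as in Section \ref{sec:special}. Since $s$ generates $\pi_0O(1)$, we have $P=O[s^{-1}]$. Both $P$ and $Q$ have a single colour up to equivalence; write $P(n)$ and $Q(n)$ for their spaces of operations. By Harer's theorem, Proposition \ref{prop:telescope} applies. So the coverings of $B$ are contractible by Corollary \ref{cor:constants}, and the composite
\[
O(n)_\infty\to P(n)\to Q(n)\simeq\Omega\cM B(\ul1)
\]
is a homology isomorphism. For $n=0$ this identifies the loop space with $\ZZ\times B\Mod^+_\infty$. As the target has abelian fundamental groups, it also shows that $P(n)\to Q(n)$ is surjective on $\pi_0$ and, on the components which meet the image of $O(n)_\infty$, on $\pi_1$. We will show that it is injective on $\pi_0$ and $\pi_1$. It is then bijective on both, so (i) holds by Proposition \ref{prop:morita}, and Corollary \ref{cor:constants} and Theorem \ref{thm:main} finish the proof.

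Let $Y$ be a locally constant fibration over $B$ with $1$-truncated fibres. By (F2), and after passing to fundamental groupoids, it is an action of the operad $\Pi O$ on a groupoid $A$, given by functors $\rho_n:\Pi O(n)\to\mathrm{Fun}(A^n,A)$. Let $u\in O(1)$ have genus $3$. The functor $\rho_1(u)$ is an equivalence, so its automorphism group is abelian. Hence $\rho_1$ kills the perfect group $\mathrm{Aut}(u)$. For any $p\in O(n)$, the functor $\rho_n$ therefore kills a non-separating Dehn twist of $u\circ p$ supported in $u$, and so it kills all of $\mathrm{Aut}(u\circ p)$. Since $\rho_1(u)$ is faithful, $\rho_n$ kills $\mathrm{Aut}(p)$ too.

So the action factors through the quotient of $\Pi O$ which identifies parallel arrows. This quotient is equivalent to $\pi_0O$, the operad of the symmetric monoidal category with one object and monoid of morphisms $\NN$. Inverting the unary operations of a symmetric monoidal category gives its groupoid completion \cite[Proposition A.5]{NS}, here $\lambda^*\Sigma H\ZZ$. Thus $Y$ is pulled back along a map $B\to\lambda^*\Sigma H\ZZ$. Every such map factors through $Q$, so $Y$ is in the image of $f^*$.

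Apply this to $Y=\tau_{\le1}(\sigma/P)$, where $\sigma$ consists of $n$ copies of the colour. The truncation map $\sigma/P\to Y$ then factors through the unit $\sigma/P\to f^*(f\sigma/Q)$. So this unit is injective on $\pi_0$ and $\pi_1$ of the fibres. By (F3), the same is true of $P(n)\to Q(n)$.
\end{proof}

In the next two examples, $B$ is the nerve of a one-coloured operad $R$ with $R(0)\simeq R(1)\simeq*$. Then $P\simeq B$. The envelope of $R$ has an initial object, so $\cM B$ is trivial and the operation fibres are the spaces $R(n)$.

\begin{ex}\label{ex:discs}
Let $R$ be the little $m$-discs operad, with $3\le m<\infty$. By Proposition \ref{prop:morita}, $G$ is an equivalence for $k$-truncated fibres exactly when $k\le m-2$. So (i) holds and (ii) fails.
\end{ex}

\begin{ex}\label{ex:acyclic}
Let $A$ be an acyclic space which is not contractible. Let $R(n)$ be the space of functions from the two-element subsets of $\ul n$ to $A$. In a composite along a tree, a pair of leaves takes its value from the vertex at which their paths to the root meet. All $R(n)$ are acyclic, so (ii) holds by Proposition \ref{prop:hurewicz}. The stable equivalence also holds, by Proposition \ref{prop:telescope} with $s$ the identity. But $\pi_1R(2)\neq0$, so (i) fails, although $B\to*$ is a homology isomorphism at every tree.
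\end{ex}

\begin{ex}
Let $B=\lambda^*Y$ for any reduced $\Gamma$-space $Y$; this base need not be Segal. A covering $X$ of $B$ inverts boundary preserving maps and has $X_{C_0}\simeq*$. By (F4), $|X|$ is contractible. So Theorem \ref{thm:stable} holds over $B$ with $k=\infty$.
\end{ex}

\appendix

\section{A telescope argument}

Let $O$ be any one-coloured simplicial operad with $O(0)\ne\varnothing$, and let $s\in O(1)$. For a space $A$ on which $s$ acts, let $A_\infty$ be the mapping telescope of $s$. Put $B=NO$, let $h:B\to Q=\lambda^*\cM B$ be the unit, and let $Q(n)$ be the space of $n$-ary operations of $Q$ on the image of the colour. As $s$ becomes invertible in $Q$, the map $O(n)\to Q(n)$ extends to $O(n)_\infty$. The method of the following proof is that of \cite{Tillmann1,Tillmann2,BBPTY1}.

\begin{prop}\label{prop:telescope}
Suppose that, for every $n$, inserting any $n$ nullary operations gives a homology isomorphism $O(n)_\infty\to O(0)_\infty$. Then each $O(n)_\infty\to Q(n)$ is a homology isomorphism, and $G$ is an equivalence from very special $\Gamma$-spaces over $\cM B=\cK B$ to Kan fibrations over $B$.
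\end{prop}
\begin{proof}
Let $\mathcal C$ be the symmetric monoidal envelope of $O$. Its classifying space is $\cM B(\ul1)$, and $\mathcal C(\ul n,\ul1)=O(n)$. The presheaf $\ul n\mapsto O(n)_\infty$ is a telescope of representables, so its colimit is contractible. By hypothesis, morphisms with source $\ul0$ act on it by homology isomorphisms. Every object receives such a morphism, so all morphisms act by homology isomorphisms. For a presheaf with this property, the group completion theorem \cite{MS,Tillmann1} says that each value has the homology of the fibre of the map from the colimit to the classifying space. Here that fibre is the path space $Q(n)$, which proves the first claim.

Let $h_!$ be left adjoint to $h^*:\Cov(Q)\to\Cov(B)$. For an algebra $Y$, the unit induces a map $Y_\infty\to(h^*h_!Y)_\infty\simeq h^*h_!Y$ of underlying spaces. By (F3) and the first claim, it is a homology isomorphism when $Y$ is free on a finite set. Both sides preserve sifted colimits, so it is one for all $Y$.

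If $Y$ is a Kan fibration, then $Y\simeq Y_\infty$. So the unit itself is a homology isomorphism, and in particular bijective on $\pi_0$. The hypothesis forces $O(2)\neq\varnothing$. By Lemma \ref{lem:binary}, $h_!Y$ corresponds to a very special $\Gamma$-space, and both $Y$ and $h^*h_!Y$ have simple components. Hence the unit is an equivalence. Since $\cM B(\ul 1)$ is connected, $h^*$ is conservative, and the second claim follows.
\end{proof}

\end{document}
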